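\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{TheA}{Theorem A}
\newtheorem*{TheB}{Theorem B}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\newcommand{\bt}{\mathcal{B}}
\newcommand{\Rep}{\operatorname{Rep}_R^{e}(G)}
\newcommand{\Coef}{\operatorname{Coef}_e}
\newcommand{\GL}{\operatorname{GL}}

\title[Representations and coefficient systems: a short proof]{A short proof of the equivalence between representations and coefficient systems for a system of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A consistent system of idempotents on the Bruhat--Tits building of a reductive $p$-adic group cuts out a category of smooth representations. Under a support condition, Wang (for $\GL_n$) and Lanard (in general) proved that this category is equivalent to a category of coefficient systems, all of which are acyclic. We give a short proof of both statements in Lanard's generality. We apply the idempotent of one vertex to the chain complex and filter the result by hulls; every graded piece but the first is exact. The proof needs neither paths and local maps nor the resolution theorem of Meyer and Solleveld.
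\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field of residual characteristic $p$. Let $\bt$ be its semisimple Bruhat--Tits building and $R$ a commutative $\mathbb{Z}[1/p]$-algebra. An equivariant coefficient system $\Gamma=(V_\sigma)$ of $R$-modules on $\bt$ has a cellular chain complex $C_*(\bt,\Gamma)$, whose homology groups $H_i(\bt,\Gamma)$ are representations of $G$.

\medskip

Schneider and Stuhler \cite{SS} resolved complex representations by such complexes, taking for $V_\sigma$ the vectors fixed by a suitable pro-$p$ group. Vign\'eras \cite{Vig} treated fields of characteristic different from $p$. Meyer and Solleveld \cite{MS} replaced the pro-$p$ groups by any \emph{consistent system of idempotents} $e=(e_\sigma)$ in the Hecke algebra. Write $\Rep$ for the category of smooth representations $V$ which are the sum of the $e_xV$ over all vertices $x$. They showed that it is a Serre subcategory, and that each of its objects is resolved by the coefficient system $\Gamma(V)=(e_\sigma V)$.

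\medskip

One can then ask which coefficient systems arise in this way. Assume that each $e_\sigma$ is supported in the pointwise stabilizer of $\sigma$. Let $\Coef$ be the category of \emph{$e$-coefficient systems}, those in which $V_\sigma$ maps isomorphically onto $e_\sigma V_x$ for every vertex $x$ of $\sigma$. We give a new proof of the two main theorems of \cite{Lan}.

\begin{TheA}
If $\Gamma\in\Coef$, then $H_i(\bt,\Gamma)=0$ for all $i>0$.
\end{TheA}

\begin{TheB}
The functors $V\mapsto\Gamma(V)$ and $\Gamma\mapsto H_0(\bt,\Gamma)$ are quasi-inverse equivalences between $\Rep$ and $\Coef$.
\end{TheB}

\begin{Rem*}
These theorems are due to Wang \cite{Wang} for $\GL_n$ and to Lanard \cite{Lan} in general. They enter the construction of equivalences between blocks by Dat \cite{Dat} and by Dat and Fintzen \cite{DF}.
\end{Rem*}

Wang and Lanard construct local maps $V_\tau\to V_\sigma$ along paths in the building, and the main labour in \cite{Lan} is to show that these do not depend on the path. The local maps give new idempotents on the homology of each finite convex subcomplex. A Mayer--Vietoris induction over these subcomplexes then gives acyclicity, and full faithfulness is deduced from the resolution theorem \cite[Thm.~2.4]{MS}.

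None of these steps occurs below. The complex $C_*(\bt,\Gamma)$ is already a complex of smooth representations, so the relations between the $e_\sigma$ hold on it. A filtration then shows that, for every vertex $x$,
\[
V_x\longrightarrow e_xC_*(\bt,\Gamma)\quad\text{is a quasi-isomorphism.}
\]
Both theorems follow in a few lines. We take only standard facts about the building for granted, and prove everything that we need about the idempotents. We work on the whole building throughout, so we do not recover the intermediate results of \cite{Lan} on finite subcomplexes.

\medskip

Several ideas come from earlier work. Schneider and Stuhler already used the stability of a category under subquotients to prove exactness. Testing exactness after applying an idempotent is the method of Broussous \cite{Bro} in level zero. Ollivier and Schneider \cite[Thm.~3.4]{OS} and Kohlhaase \cite[\S2.2]{Koh} developed it for invariants under a pro-$p$ Iwahori subgroup. Their arguments, organized around a base chamber, are the closest to ours, and Lemma~\ref{lemclass} and Proposition~\ref{promain} are analogues for a base vertex and an arbitrary $e$-coefficient system. Bestvina and Savin \cite{BS} use a contraction to a vertex to treat the Schneider--Stuhler complex of a representation. Finally, the statements of Lemmas~\ref{lemidem} and~\ref{lemsub}, and the alternating sum used to prove the latter, are due to Meyer and Solleveld \cite[Prop.~2.2, Thms.~2.12 and~3.1]{MS}.

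\medskip

Section~\ref{secdef} contains the definitions. Section~\ref{secproj} cuts the building into classes relative to a vertex. Section~\ref{secvertex} establishes the quasi-isomorphism above, and Section~\ref{seceq} deduces the theorems.

\section{Systems of idempotents and their coefficient systems}
\label{secdef}

We regard the polysimplices $\sigma,\tau,\omega$ of $\bt$ as open cells, and write $\tau\le\sigma$ when $\tau$ is a face of $\sigma$. The letters $x,y,z$ denote vertices, and $G_\sigma=\bigcap_{x\le\sigma}G_x$ is the pointwise stabilizer of $\sigma$.

By a \emph{root} of an apartment we mean an affine function whose zero set is a wall. A root has a constant sign ($+$, $-$ or $0$) on each polysimplex of the apartment, and these signs determine the polysimplex. Moreover $\tau\le\sigma$ if and only if every root positive on $\tau$ is positive on $\sigma$.

A subcomplex is \emph{convex} if it contains the geodesic between any two of its points; closed half-apartments are examples. We use two standard facts (see \cite[\S1.1.2]{MS}).
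\begin{itemize}
\item The \emph{hull} $H(\sigma,\tau)$, defined as the intersection of the apartments containing $\sigma$ and $\tau$, is the smallest convex subcomplex containing them.
\item Any finite set of polysimplices lies in a finite convex subcomplex, for instance the one fixed pointwise by a small compact open subgroup.
\end{itemize}
As in \cite{Lan}, $\rho(\sigma,\tau)$ denotes the number of polysimplices in $H(\sigma,\tau)$. It is finite.

\medskip

Let $\mathcal{H}_R(G)$ be the convolution algebra of locally constant, compactly supported functions $G\to R$.

\begin{Def}
A family $e=(e_x)$ of idempotents of $\mathcal{H}_R(G)$, indexed by the vertices, is \emph{consistent} if
\begin{enumerate}
\item[(i)] $e_xe_y=e_ye_x$ for $x,y$ adjacent, that is, vertices of a common polysimplex;
\item[(ii)] $e_xe_ze_y=e_xe_y$ for $z\in H(x,y)$ adjacent to $x$;
\item[(iii)] $e_{gx}=ge_xg^{-1}$ for $g\in G$.
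\end{enumerate}
\end{Def}

Put $e_\sigma=\prod_{x\le\sigma}e_x$, so that $e_\sigma e_\omega=e_\omega e_\sigma=e_\omega$ for $\sigma\le\omega$. We fix a consistent system $e$ which satisfies the condition of \cite{Lan}:
\begin{equation}
\label{eqsupp}
e_\sigma\text{ is supported in }G_x\text{ for every }x\le\sigma,\text{ that is, in }G_\sigma.
\tag{$\ast$}
\end{equation}
Let $\Rep$ be the category of smooth $RG$-modules $V$ such that $V=\sum_xe_xV$.

\medskip

An \emph{equivariant coefficient system} $\Gamma$ consists of $R$-modules $V_\sigma$, maps $\varphi^\sigma_\tau\colon V_\sigma\to V_\tau$ for $\tau\le\sigma$ which make $\sigma\mapsto V_\sigma$ a contravariant functor, and an action of $G$ by maps $\alpha_{g,\sigma}\colon V_\sigma\to V_{g\sigma}$ which commute with the $\varphi^\sigma_\tau$. Orient the polysimplices, the vertices positively, and let $\epsilon_{\tau\sigma}$ be the incidence numbers. The chain complex is
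\[
C_*(\bt,\Gamma)=\bigoplus_\sigma V_\sigma,\qquad
\partial v=\sum_{\tau}\epsilon_{\tau\sigma}\,\varphi^\sigma_\tau(v)\quad(v\in V_\sigma),
\]
where $V_\sigma$ has degree $\dim\sigma$ and $\tau$ runs over the faces of $\sigma$ of codimension one. An element $g\in G$ acts on it by the maps $\pm\alpha_{g,\sigma}$, according as $g\colon\sigma\to g\sigma$ preserves or reverses the orientations.

\begin{Def}
We call $\Gamma$ an \emph{$e$-coefficient system} if, for all $x\le\sigma$, the map $\varphi^\sigma_x$ is injective with image $e_\sigma V_x$. Here $V_x$ is understood to be a smooth $G_x$-module, so that $e_\sigma$ acts on it by \eqref{eqsupp}. These systems form the category $\Coef$.
\end{Def}

For a smooth representation $V$, the modules $e_\sigma V$ and their inclusions form an $e$-coefficient system $\Gamma(V)$.

Let $\Gamma\in\Coef$. Then $C_*(\bt,\Gamma)$ is a complex of smooth representations of $G$. If $\sigma\le\omega$, then $e_\omega$ is supported in $G_\omega\subseteq G_\sigma$. It therefore preserves the summand $V_\sigma$ of this complex, and acts there through the maps $\alpha_{g,\sigma}$. Moreover
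\begin{equation}
\label{eqiso}
\varphi^\omega_\sigma\colon V_\omega\overset{\sim}{\longrightarrow}e_\omega V_\sigma\qquad(\sigma\le\omega).
\end{equation}
Indeed, take $y\le\sigma$. The maps $\varphi^\sigma_y$ and $\varphi^\sigma_y\varphi^\omega_\sigma$ are injective, and $\varphi^\sigma_y$ sends both $\varphi^\omega_\sigma(V_\omega)$ and $e_\omega V_\sigma$ onto $e_\omega V_y$. In particular $e_\sigma$ is the identity on $V_\sigma$. Since $e_\sigma=e_ye_\sigma$, each $C_i(\bt,\Gamma)$ belongs to $\Rep$.

\section{Projections and hulls}
\label{secproj}

Let $\sigma*\tau$ be the polysimplex in which a geodesic from a point of $\sigma$ to a point of $\tau$ lies for small positive times. This is Tits' projection of $\tau$ on $\sigma$. It does not depend on the two points, because in an apartment containing $\sigma$ and $\tau$ it is given by a \emph{sign rule}: the sign of a root on $\sigma*\tau$ is its sign on $\sigma$ if that is non-zero, and its sign on $\tau$ otherwise. The operation commutes with $G$, and $\sigma\le\sigma*\tau\in H(\sigma,\tau)$.

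\begin{Def}
Two polysimplices $\sigma,\tau$ are in the same \emph{$x$-class} if $H(\sigma,x)=H(\tau,x)$. For an $x$-class $I$ and an abelian group $M$, put $C_*(I,M)=\bigoplus_{\sigma\in I}M$, graded by dimension, with differential $(\epsilon_{\tau\sigma})_{\tau,\sigma\in I}$.
\end{Def}

The $x$-class of $\sigma$ is contained in $H(\sigma,x)$. In particular, that of $x$ is $\{x\}$.

\begin{Lem}
\label{lemclass}
Let $I$ be an $x$-class.
\begin{enumerate}
\item[(a)] The polysimplex $\sigma*x$ is the same for all $\sigma\in I$.
\item[(b)] If $I\ne\{x\}$, then $C_*(I,M)$ is an exact complex and $\sum_{\sigma\in I}(-1)^{\dim\sigma}=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $H$ be the common hull, and work in an apartment containing it.

(a) Let $a$ be a root with $a(x)\le0$. Then $a$ is positive on $\sigma*x$ if and only if it is positive on $\sigma$. Since $\{a\le0\}$ is a convex subcomplex, this happens if and only if $a$ takes a positive value on $H$. If $a(x)=0$, this criterion applies to both $a$ and $-a$. If $a(x)<0$, then $a$ does not vanish on $\sigma*x$. So $H$ determines the sign of every root on $\sigma*x$.

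(b) The set $H\setminus I$ is the union of those hulls $H(\tau,x)$ that are strictly contained in $H$, and it contains $x$. Thus $H$ and $H\setminus I$ are finite subcomplexes which are star-shaped about $x$, hence contractible. Now $C_*(I,M)$ is the cellular complex of the pair $(H,H\setminus I)$, and the sum is the Euler characteristic of this pair.
\end{proof}

The next lemma is a special case of \cite[Prop.~2.2(e)]{MS}, which says that $e_\sigma e_\omega e_\tau=e_\sigma e_\tau$ for $\omega\in H(\sigma,\tau)$. That result is quoted in \cite{Lan}, and a reader who accepts it can go on to Section~\ref{secvertex}. We include a direct proof of the case we need.

\begin{Lem}
\label{lemidem}
For all $x$ and $\sigma$, we have $e_xe_\sigma=e_xe_{\sigma*x}$ and $e_\sigma e_x=e_{\sigma*x}e_x$.
\end{Lem}

\begin{proof}
By (i) and (ii), $e_ze_xe_y=e_xe_y$ for every vertex $z$ of $x*y$. Hence
\begin{equation}
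\label{eqvert}
e_xe_y=e_{x*y}e_y\qquad\text{for all vertices }x,y.
\end{equation}
From now on we use only (i) and \eqref{eqvert}. We first check that
\begin{equation}
\label{eqprod}
e_{\sigma*\tau}=\prod_{z\le\tau}e_{\sigma*z}\qquad\text{for all }\sigma,\tau.
\end{equation}
By the sign rule, the $\sigma*z$ are faces of $\sigma*\tau$, and a root vanishing on all of them vanishes on $\sigma*\tau$. So no proper face contains them all. Let $u$ be the product in \eqref{eqprod}, and $S$ the set of vertices $y\le\sigma*\tau$ with $e_yu=u$. For $y,y'\in S$, the smallest face containing $y$ and $y'$ is $y*y'$. Its vertices lie in $S$, since $e_{y*y'}=e_ye_{y'}$ by \eqref{eqvert}. If we write $\sigma*\tau$ as a product of simplices, this says that $S$ is stable under exchanging coordinates between two of its elements. So $S$ is the vertex set of a face. This face contains every $\sigma*z$, hence equals $\sigma*\tau$, and $u=e_{\sigma*\tau}u=e_{\sigma*\tau}$.

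Now put $f=e_xe_\sigma$ and $\omega=\sigma*x$. For each $y\le\sigma$ we have $f=e_{x*y}e_\sigma$ by \eqref{eqvert}, so $e_{x*y}f=f$. By \eqref{eqprod},
\begin{equation}
\label{eqleft}
e_{x*\sigma}f=f.
\end{equation}
The first identity says that $fe_\omega=f$. We prove it by induction on $\rho(\sigma,x)$, in an apartment containing $x$ and $\sigma$. If no wall strictly separates $x$ from $\sigma$, then $x*\sigma=\omega$ by the sign rule. Thus $x,\sigma\le\omega$, and \eqref{eqleft} reads $e_\omega=f$.

Otherwise, follow a segment from $x$ to a point of $\sigma$ until it first meets such a wall $L$, and let $\tau$ be the polysimplex containing the point reached. The open segment travelled lies in $x*\sigma$, so $\tau\le x*\sigma$. Reading the segment from its other end gives $\sigma*\tau=\omega$. Let $z\le\tau$. Then $H(\sigma,z)\subseteq H(\sigma,x)$, and the inclusion is strict, because one of the closed half-apartments bounded by $L$ contains $\sigma$ and $z$ but not $x$. By \eqref{eqleft} and the induction hypothesis,
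\[
f=e_zf=e_xe_ze_\sigma=e_xe_ze_{\sigma*z}.
\]
So $fe_{\sigma*z}=f$ for all $z\le\tau$, and \eqref{eqprod} gives $fe_\omega=f$.

For two vertices, the first identity reads $e_ye_x=e_ye_{x*y}$, which is \eqref{eqvert} in the opposite algebra. The argument therefore applies to that algebra too, and gives the second identity.
\end{proof}

\section{The chain complex seen from a vertex}
\label{secvertex}

We come to the main step. The point is that, after applying $e_x$, the coefficients may be replaced by constant ones on each $x$-class.

\begin{Pro}
\label{promain}
Let $\Gamma\in\Coef$ and let $x$ be a vertex. Then $e_xH_i(\bt,\Gamma)=0$ for $i>0$, and the inclusion $V_x\subseteq C_0(\bt,\Gamma)$ induces an isomorphism $V_x\overset{\sim}{\to}e_xH_0(\bt,\Gamma)$.
\end{Pro}

\begin{proof}
Filter $C=C_*(\bt,\Gamma)$ by
\[
F_n=\bigoplus_{\rho(\sigma,x)\le n}V_\sigma.
\]
If $\tau\le\sigma$ then $H(\tau,x)\subseteq H(\sigma,x)$, so $F_n$ is a subcomplex. It is stable under $G_x$, hence under $e_x$ by \eqref{eqsupp}. We have $e_xF_1=F_1=V_x$ and $\bigcup_nF_n=C$. Applying an idempotent is exact, and homology commutes with increasing unions. So it is enough to show that $e_xQ$ is exact, where $Q=F_n/F_{n-1}$ and $n\ge2$. Put
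\[
D=\bigoplus_{\rho(\sigma,x)=n}e_{\sigma*x}V_\sigma\ \subseteq\ \bigoplus_{\rho(\sigma,x)=n}V_\sigma=Q.
\]

If $\tau\le\sigma$ and $\rho(\tau,x)=\rho(\sigma,x)$, then $\tau$ and $\sigma$ are in the same $x$-class. So $Q$ is a direct sum of complexes $Q_I=\bigoplus_{\sigma\in I}V_\sigma$, indexed by certain $x$-classes $I\ne\{x\}$. On such a class, $\sigma*x$ has a constant value $\omega$ by Lemma~\ref{lemclass}(a). The maps $\varphi^\omega_\sigma$, for $\sigma\in I$, form a morphism of complexes $C_*(I,V_\omega)\to Q_I$. By \eqref{eqiso} it is injective with image $D\cap Q_I$. Hence $D$ is a subcomplex of $Q$, and it is exact by Lemma~\ref{lemclass}(b). By (iii), $D$ is stable under $G_x$. So $e_xD$ is a direct summand of $D$, and is exact too.

Finally, let $v\in V_\sigma$ with $\rho(\sigma,x)=n$. In the $G$-representation $C$, Lemma~\ref{lemidem} gives
\[
e_xv=e_xe_\sigma v=e_x(e_{\sigma*x}v).
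\]
This is an equality in $F_n$. Reducing it modulo $F_{n-1}$, we get $e_xQ=e_xD$.
\end{proof}

\section{Acyclicity and the equivalence}
\label{seceq}

An object of $\Rep$ which is killed by every $e_x$ is zero. The following lemma lets us apply this observation to kernels and homology groups.

\begin{Lem}
\label{lemsub}
The category $\Rep$ is stable under subquotients.
\end{Lem}

\begin{proof}
This is clear for quotients. Let $W$ be a subrepresentation of $V\in\Rep$, and let $w\in W$. Choose a finite convex subcomplex $\Sigma$ with $w\in\sum_{x\in\Sigma}e_xV$. Following \cite{MS}, put $u=\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}e_\sigma$.

Let $x\in\Sigma$. By convexity, $\Sigma$ is a union of $x$-classes. On each of them $e_\sigma e_x$ is constant, by Lemmas~\ref{lemidem} and~\ref{lemclass}(a). By Lemma~\ref{lemclass}(b), only the class $\{x\}$ contributes to $ue_x$, so $ue_x=e_x$. Therefore $w=uw\in\sum_\sigma e_\sigma W\subseteq\sum_ye_yW$.
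\end{proof}

\begin{The}[Theorem A]
Let $e$ be a consistent system of idempotents satisfying \eqref{eqsupp}, and let $\Gamma\in\Coef$. Then $H_0(\bt,\Gamma)\in\Rep$, and $H_i(\bt,\Gamma)=0$ for $i>0$.
\end{The}

\begin{proof}
Each $H_i(\bt,\Gamma)$ is a subquotient of $C_i(\bt,\Gamma)$, so it lies in $\Rep$ by Lemma~\ref{lemsub}. For $i>0$ it is killed by every $e_x$, by Proposition~\ref{promain}.
\end{proof}

\begin{The}[Theorem B]
Let $e$ be a consistent system of idempotents satisfying \eqref{eqsupp}. For $\Gamma\in\Coef$ and $V\in\Rep$, there are natural isomorphisms
\[
\eta\colon\Gamma\overset{\sim}{\longrightarrow}\Gamma(H_0(\bt,\Gamma))
\qquad\text{and}\qquad
\pi\colon H_0(\bt,\Gamma(V))\overset{\sim}{\longrightarrow}V.
\]
\end{The}

\begin{proof}
For $v\in V_\sigma$ and $x\le\sigma$, let $\eta_\sigma(v)$ be the class of $\varphi^\sigma_x(v)$ in $H_0(\bt,\Gamma)$. If $x,y$ are the ends of an edge $\tau\le\sigma$, then $\varphi^\sigma_x(v)-\varphi^\sigma_y(v)=\pm\partial\varphi^\sigma_\tau(v)$. Any two vertices of $\sigma$ are joined by a chain of such edges, so $\eta_\sigma$ does not depend on $x$. It follows that the $\eta_\sigma$ are compatible with the maps $\varphi$ and with the action of $G$. By Proposition~\ref{promain}, $\eta_x$ is an isomorphism of $G_x$-modules from $V_x$ onto $e_xH_0(\bt,\Gamma)$. By \eqref{eqsupp}, it carries $e_\sigma V_x=\varphi^\sigma_x(V_\sigma)$ onto $e_\sigma H_0(\bt,\Gamma)$. So $\eta=(\eta_\sigma)$ is an isomorphism onto $\Gamma(H_0(\bt,\Gamma))$.

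The sum map $\bigoplus_xe_xV\to V$ is equivariant and surjective, and it kills boundaries. It induces a surjection $\pi\colon H_0(\bt,\Gamma(V))\to V$. The composite $\pi\circ\eta_x$ is the inclusion of $e_xV$ in $V$, so $\pi$ is injective on $e_xH_0(\bt,\Gamma(V))$. Thus $\ker\pi$ is killed by every $e_x$. It lies in $\Rep$ by Lemma~\ref{lemsub}, so it is zero. Both $\eta$ and $\pi$ are natural by construction.
\end{proof}

\end{document}
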